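\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On periodic trajectories of\\ multi-dimensional symplectic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count periodic trajectories of the symplectic billiard in a smooth strictly convex closed hypersurface of $\R^{2n}$. For an odd prime $p$ there are at least $(n-1)(p-1)+2$ trajectories of period $p$. If they are non-degenerate, there are at least $n(p-1)$, and this number is attained. For an arbitrary period we give a lower bound linear in the period.
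\end{abstract}

\section{Introduction and formulation of results}

Symplectic billiards were introduced by P. Albers and S. Tabachnikov \cite{A-T}. In the plane, a chord $xy$ of an oval is followed by the chord $yz$ if $xz$ is parallel to the tangent line at $y$. This rule is related to area as the usual reflection law is related to length. The planar theory has been studied in some detail; see \cite{B-B,B-B-G} and the references there.

In higher dimensions the tangent line is replaced by the characteristic line. Identify $\R^{2n}$ with $\C^n$, let $J$ be multiplication by $\sqrt{-1}$, and let $\omega(u,v)=Ju\cdot v$. Throughout, $n\geq 2$, and $M\subset\R^{2n}$ is a smooth closed hypersurface that is strictly convex, in the sense that its second fundamental form is positive definite. If $\nu(x)$ is the outward unit normal at $x\in M$, then $J\nu(x)$ spans the kernel of $\omega$ on $T_xM$.

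\begin{definition}\label{traj}
A $k$-periodic trajectory of the symplectic billiard in $M$, $k\geq 3$, is a cyclic sequence $x_1,\dots,x_k\in M$ such that, for all $j$,
\begin{equation}\label{law}
x_{j+1}-x_{j-1}=t_j\,J\nu(x_j),\qquad t_j\neq 0 .
\end{equation}
\end{definition}

We identify trajectories that differ by a cyclic shift or by reversal, and denote the number of $k$-periodic trajectories by $N_k(M)$. For composite $k$ this number includes shorter trajectories traversed several times. Periodic trajectories are critical points of the function
\begin{equation}\label{area}
F(x_1,\dots,x_k)=\sum_{j=1}^k\omega(x_j,x_{j+1})
\end{equation}
on $M^k$, which is twice the symplectic area of an inscribed polygon. A trajectory is called non-degenerate if it is a non-degenerate critical point.

For ovals in the plane, Birkhoff's theorem applies and gives at least $p-1$ trajectories of each odd prime period $p$. Much less was known for $n\geq 2$. It is proved in \cite{A-T} that {\sl a periodic trajectory exists for every period, and $N_k(M)\geq 2n$ for $k=3,4$.} Recently Albers, Ch\'avez C\'aliz and Tabachnikov \cite{A-C-T} showed that the square of the symplectic billiard map is a Minkowski billiard map. Using the results of \cite{B-H-T-Z}, they deduced a lower bound of order $(n-1)(p-1)$ for the even period $2p$. This reduction does not apply to odd periods. As far as we know, for primes $p\geq5$ the best available estimate was $N_p(M)\geq 1$.

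The corresponding problem for the usual billiard in a strictly convex body in $\R^d$ is much better understood. M. Farber and S. Tabachnikov \cite{F-T} proved that {\sl if the trajectories of an odd period $k$ are non-degenerate, then there are at least $(d-1)(k-1)$ of them.} R. Karasev \cite{Ka} proved that {\sl for an odd prime $p$ there are always at least $(d-2)(p-1)+2$.} Our main result gives estimates of both kinds for symplectic billiards.

\begin{theorem}\label{main}
Let $p$ be an odd prime. Then
$$N_p(M)\geq (n-1)(p-1)+2 .$$
If all $p$-periodic trajectories are non-degenerate, then
$$N_p(M)\geq n(p-1).$$
The second estimate is sharp: for all $n$ and $p$ there is a hypersurface with exactly $n(p-1)$ trajectories of period $p$, all non-degenerate.
\end{theorem}

For $p=3$ both estimates equal $2n$. For other periods we have a weaker bound, which is still linear and needs no non-degeneracy.

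\begin{theorem}\label{all}
For every $k\geq 3$ one has $N_k(M)\geq \frac25\left\lfloor\frac{k-1}{2}\right\rfloor$.
\end{theorem}

\begin{corollary}\label{growth}
Let $\Pi(K)$ be the number of trajectories whose least period is at most $K$. Then
$$\liminf_{K\to\infty}\frac{\Pi(K)\ln K}{K^2}\geq\frac{n-1}{2},\qquad
\limsup_{K\to\infty}\frac{\Pi(K)}{K^2}\geq\frac1{20}.$$
\end{corollary}

The method comes from Tabachnikov's work on 3-periodic dual billiard trajectories \cite{Ta}. There, spurious critical points are removed by keeping only those triangles whose symplectic area has a given sign. The remaining set carries a free cyclic action, and the count is read off from a lens space. For longer polygons the sign of the total area is not enough: inserting a step back and forth into a trajectory gives a spurious critical point with the same area. We therefore prescribe the sign of the symplectic area spanned by each pair of consecutive normals, and we choose a metric whose gradient flow preserves these signs. The lens space reappears inside the space of polygons with positive Fourier frequencies. The example in Theorem \ref{main} also follows \cite{Ta}.

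Two questions remain open. We do not know whether $N_p(M)\geq n(p-1)$ holds without non-degeneracy; as we shall see, the Lusternik--Schnirelman category gives no more than the first estimate. Nor do we know whether every composite number occurs as a least period.

\section{Proofs}

For a polygon $(x_1,\dots,x_k)\in M^k$, with indices taken modulo $k$, put
$$\nu_j=\nu(x_j),\qquad e_j=x_{j+1}-x_{j-1},\qquad w_j=\omega(\nu_j,\nu_{j+1}).$$
The Gauss map identifies $M^k$ with $(S^{2n-1})^k$. We work on the open set
$$P=\{(\nu_1,\dots,\nu_k)\in (S^{2n-1})^k\ |\ w_j>0\ \text{ for all } j\},$$
which does not depend on $M$. The group $\Z_k$ acts on $P$ by cyclic shifts. We write $m=\lfloor (k-1)/2\rfloor$.

By strict convexity, there are constants $c,C>0$ such that
\begin{equation}\label{conv}
\nu(x)\cdot(x-y)\geq c|x-y|^2,\qquad |\nu(x)-\nu(y)|\leq C|x-y|
\end{equation}
for all $x,y\in M$. The same constants serve for all hypersurfaces sufficiently $C^2$-close to $M$.

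\begin{lemma}\label{crit}
The $k$-periodic trajectories are in one-to-one correspondence with the $\Z_k$-orbits of critical points of $F$ in $P$.
\end{lemma}

\begin{proof}
The derivative of $F$ in the variable $x_j$ along a vector $y$ equals $\omega(y,e_j)=-Je_j\cdot y$. So a polygon is critical if and only if $e_j=t_jJ\nu_j$ for some real numbers $t_j$. If $e_j=0$, then $w_j=-w_{j-1}$, which is impossible in $P$. Hence the critical points in $P$ are trajectories.

Conversely, take the scalar product of (\ref{law}) with $\nu_{j+1}$ and with $\nu_{j-1}$. By (\ref{conv}), this gives $t_jw_j>0$ and $t_jw_{j-1}>0$. Thus all $w_j$ have the same sign. Reversal changes this sign, so exactly one of the two orientations of a trajectory belongs to $P$.
\end{proof}

The set $P$ is not compact, and its boundary contains spurious critical points. To deal with this, let $X$ be the gradient of $F$ for the metric on $M^k$ given by the second fundamental form of $M$ on each factor. The differential of the Gauss map is the shape operator. Therefore, in terms of the normals, the flow of $X$ is
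\begin{equation}\label{flow}
\dot\nu_j=-Je_j-\lambda_j\nu_j,\qquad \lambda_j=-Je_j\cdot\nu_j .
\end{equation}
Consider the function $W=w_1w_2\cdots w_k$. It plays the role that the product of the side lengths plays in \cite{F-T}.

\begin{lemma}\label{inward}
There is $\delta_0>0$, depending only on $c$, $C$ and $k$, such that $X(W)>0$ at every point of $P$ where $W<\delta_0$.
\end{lemma}

\begin{proof}
From (\ref{flow}) we obtain
$$\dot w_j=\nu_{j+1}\cdot(x_{j+1}-x_{j-1})+\nu_j\cdot(x_j-x_{j+2})-(\lambda_j+\lambda_{j+1})w_j .$$
Let $\eta=\max_j|e_j|$; this number is positive on $P$. Since $|\lambda_j|\leq\eta$, the first inequality in (\ref{conv}) gives
$$\frac{X(W)}{W}\geq c\sum_j\frac{|e_j|^2+|e_{j+1}|^2}{w_j}-2k\eta .$$
Suppose that $X(W)\leq0$ at a point of $P$. We shall bound $W$ below at this point. With $C_1=2k/c$, we have
\begin{equation}\label{one}
|e_j|^2+|e_{j+1}|^2\leq C_1\eta\, w_j\qquad\text{for all } j.
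\end{equation}
On the other hand,
$$0<w_{j+1}<w_j+w_{j+1}=\omega(\nu_{j+1},\nu_{j+2}-\nu_j)\leq C|e_{j+1}| .$$
Together these inequalities give
$$\frac{w_j}{\eta}\geq\frac1{C_1C^2}\left(\frac{w_{j+1}}{\eta}\right)^2 .$$
For an index with $|e_j|=\eta$, (\ref{one}) shows that $w_j/\eta\geq1/C_1$. Going backwards around the polygon from this index, we find $c_1>0$, depending only on $c,C,k$, such that
\begin{equation}\label{two}
w_j\geq c_1\eta\qquad\text{for all } j.
\end{equation}

It remains to bound $\eta$ below. If $k$ is odd, put $a_j=\nu_1$ for all $j$. If $k$ is even, put $a_j=\nu_1$ for odd $j$ and $a_j=\nu_2$ for even $j$. In both cases $a_{j+1}=a_{j-1}$, so that $\sum\omega(a_j,\nu_{j+1}-\nu_{j-1})=0$. Also, $\nu_j$ is reached from $a_j$ by fewer than $k$ steps, each of which increases the index by two. Hence $|\nu_j-a_j|\leq kC\eta$, and
$$2\sum_j w_j=\sum_j\omega(\nu_j-a_j,\ \nu_{j+1}-\nu_{j-1})\leq k^2C^2\eta^2 .$$
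Comparing with (\ref{two}), we get $\eta\geq c_2=2c_1/(kC^2)$. Thus $W\geq(c_1c_2)^k$, and we may take this number as $\delta_0$.
\end{proof}

Fix a small $\delta\in(0,\delta_0)$ and set
$$U=\{\nu\in P\ |\ W\geq\delta\}.$$
Since $w_j\leq1$, all $w_j\geq\delta$ on $U$, so $U$ is compact. By Lemma \ref{inward}, it is a manifold with boundary, it contains all the critical points of $F$ in $P$, and $X$ points inward along $\partial U$. The flow of $X/X(W)$ on $\{W\leq\delta\}$ gives a $\Z_k$-equivariant deformation retraction of $P$ onto $U$. Consequently, Morse theory and Lusternik--Schnirelman theory apply to the function $-F$ on $U$.

Now let $k=p$ be an odd prime, so that $m=(p-1)/2$. The group $\Z_p$ acts freely on $P$, because all $w_j$ vanish at a constant sequence. Recall that the cohomology of $B\Z_p$ with coefficients in $\Z_p$ is generated by a class $\theta$ of degree 1 and a class $u$ of degree 2. We use the same letters for their pull-backs to the quotient of any free $\Z_p$-space. The next lemma is our substitute for Karasev's estimate \cite{Ka} of the index of the cyclic configuration space.

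\begin{lemma}\label{lens}
The class $\theta u^{(n-1)m}$, of degree $(n-1)(p-1)+1$, is not zero on $P/\Z_p$.
\end{lemma}

\begin{proof}
Let $\zeta=\exp(2\pi\sqrt{-1}/p)$. Consider the polygons in $\C^n$ of the form
$$z_j=\sum_{r=1}^m\zeta^{rj}a_r,\qquad a_r\in\C^n,\quad \sum_r|a_r|^2=1 .$$
They form a sphere $S$ of dimension $2nm-1$. The shift acts on it freely, by $a_r\mapsto\zeta^ra_r$. The quotient is a lens space, and $\theta u^{nm-1}$ generates its top cohomology.

We have $\omega(v,v')=\im\langle v,v'\rangle$, where the Hermitian product is antilinear in the first argument. Hence
$$\omega(z_j,z_{j+1})=\im\sum_{r,s=1}^m\zeta^{(s-r)j}\,\zeta^s\langle a_r,a_s\rangle .$$
As a real function of $j\in\Z_p$, this expression contains only the frequencies $l$ with $|l|\leq m-1$. Its mean value is $\sum_r\sin(2\pi r/p)|a_r|^2>0$.

Define $\Phi:S\to\C^{m-1}$ by
$$\Phi_l=\sum_j\zeta^{-lj}\,\omega(z_j,z_{j+1}),\qquad l=1,\dots,m-1 .$$
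Where $\Phi$ vanishes, all the numbers $\omega(z_j,z_{j+1})$ equal their positive mean. Therefore $S$ is covered by the two invariant open sets
$$A=\{\Phi\neq0\},\qquad B=\{\omega(z_j,z_{j+1})>0\ \text{ for all } j\}.$$

The shift multiplies $\Phi_l$ by $\zeta^l$. Thus $\Phi$ is a section of a sum of $m-1$ line bundles over $S/\Z_p$, whose Euler class is a non-zero multiple of $u^{m-1}$. It follows that $u^{m-1}$ vanishes on $A/\Z_p$. (For $p=3$ the set $A$ is empty.)

The formula $\nu_j=z_j/|z_j|$ defines an equivariant map $B\to P$. If $\theta u^{(n-1)m}$ vanished on $P/\Z_p$, it would vanish on $B/\Z_p$. The product of the two classes would then vanish on $S/\Z_p$. This product is $\theta u^{nm-1}$, a contradiction.
\end{proof}

Suppose that $N=N_p(M)$ is finite. By Lemma \ref{crit} and the Lusternik--Schnirelman theorem, $U/\Z_p$ is covered by $N$ open sets, each contractible in $U/\Z_p$. The covering $U\to U/\Z_p$ is trivial over each of them. A partition of unity then gives an equivariant map from $U$ to the join of $N$ copies of $\Z_p$, which is a free complex of dimension $N-1$. So the classes of degree at least $N$ coming from $B\Z_p$ vanish on $U/\Z_p$. By Lemma \ref{lens}, $N\geq(n-1)(p-1)+2$. This is the first estimate of Theorem \ref{main}.

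The second estimate follows from the Morse inequalities and the next lemma.

\begin{lemma}\label{smith}
The sum of the Betti numbers of $U/\Z_p$ with coefficients in $\Z_p$ is at least $n(p-1)$.
\end{lemma}

\begin{proof}
Multiplication of all $\nu_j$ by $\zeta$ preserves $W$ and commutes with the shift. It therefore defines an action of a second copy of $\Z_p$ on the compact manifold $U/\Z_p$. The orbit of a sequence is fixed if and only if $\zeta\nu_j=\nu_{j+s}$ for some $s$ and all $j$. This means that $\nu_j=\zeta^{rj}a$ for some $r$ and some unit vector $a$. For such a sequence $w_j=\sin(2\pi r/p)$, so $1\leq r\leq m$. For small $\delta$ all these sequences lie in $U$.

The fixed set thus consists of $m$ lens spaces of dimension $2n-1$, and its Betti numbers add up to $2nm=n(p-1)$. By Smith's inequality \cite[Chapter III]{Br}, the sum of the mod $p$ Betti numbers of a compact manifold with a $\Z_p$-action is at least that of the fixed set.
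\end{proof}

For the remaining statements we need the second variation of $F$. The period $k\geq3$ is again arbitrary.

\begin{lemma}\label{null}
At a critical point in $P$, an element $(y_1,\dots,y_k)$ of the kernel of the Hessian of $F$ is determined by any two consecutive components. In particular, the nullity is at most $4n-2$.
\end{lemma}

\begin{proof}
The $j$th equation for the kernel involves only $y_{j-1},y_j,y_{j+1}$. The last of these enters through the pairing $\omega:T_{x_j}M\times T_{x_{j+1}}M\to\R$. A vector $\omega$-orthogonal to $T_{x_j}M$ is a multiple of $J\nu_j$, and $J\nu_j$ is not tangent to $M$ at $x_{j+1}$, since $w_j\neq0$. So the pairing is non-degenerate, and the equation determines $y_{j+1}$.
\end{proof}

The symplectic billiard in the unit sphere was solved in \cite{A-T}. We need to know its periodic trajectories together with their indices.

\begin{lemma}\label{sphere}
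Let $M$ be the unit sphere. The critical set of $F$ in $P$ consists of connected non-degenerate critical manifolds $C_w$, one for each positive number $w$ that is the imaginary part of a $k$th root of unity. On $C_w$ one has $F=kw$, and the index of $-F$ equals
$$2(n-1)\cdot\#\{\mu\ |\ \mu^k=1,\ \im\mu>w\}.$$
If only one root $\lambda$ has imaginary part $w$, which is always the case for odd $k$, then $C_w$ is the sphere $S^{2n-1}$ formed by the polygons $x_j=\lambda^ja$, $|a|=1$. Otherwise $C_w$ is an $S^{2n-2}$-bundle over $S^{2n-1}$ that has a section.
\end{lemma}

\begin{proof}
Here $x_j=\nu_j$. The condition $|x_{j-1}+t_jJx_j|=1$ gives $t_j=2w_{j-1}$, and then $w_j=-w_{j-1}+t_j=w_{j-1}$. So all $w_j$ are equal to a number $w\in(0,1]$, and
\begin{equation}\label{rec}
x_{j+1}-x_{j-1}=2wJx_j .
\end{equation}
Conversely, any two unit vectors $x_0,x_1$ with $\omega(x_0,x_1)=w$ generate, by (\ref{rec}), a sequence of unit vectors.

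The $k$-periodic solutions of (\ref{rec}) are the sums of sequences $\lambda^ja$ with $\lambda^k=1$ and $\im\lambda=w$. If there is one such root, we obtain the sphere in the statement. If there are two, $\lambda$ and $-\bar\lambda$, then $k$ is even, $w<1$, and every solution of (\ref{rec}) is $k$-periodic. In this case $C_w$ is the set of all pairs of unit vectors with $\omega(x_0,x_1)=w$. Its projection to $x_0$ is an $S^{2n-2}$-bundle, with the section $x_1=\lambda x_0$.

On the tangent vectors $y_j\perp x_j$, the second order term of $F$ is
$$Q(y)=\sum_j\omega(y_j,y_{j+1})-w\sum_j|y_j|^2 .$$
At the polygon $x_j=\lambda^ja$, write
$$y_j=s_jJx_j+\sum_{\mu^k=1}\mu^jb_\mu ,$$
where $s_j\in\R$ and the vectors $b_\mu$ lie in the Hermitian complement $\C^{n-1}$ of $a$. Then
$$Q=-\frac w2\sum_j(s_{j+1}-s_j)^2+k\sum_\mu(\im\mu-w)|b_\mu|^2 .$$
This gives the stated index at such a polygon. In the case of one root it also gives the nullity $2n-1=\dim C_w$, as required.

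In the case of two roots we must check non-degeneracy at all points of $C_w$. An element of the kernel is a periodic solution of the linearization of the map $x_{j+1}=x_{j-1}+2\omega(x_{j-1},x_j)Jx_j$. This map preserves $w$, so
$$y_{j+1}-y_{j-1}-2wJy_j=2\sigma Jx_j,$$
where $\sigma=\omega(y_0,x_1)+\omega(x_0,y_1)$ is the variation of $w$. Take the scalar product with $Jx_j$ and sum over $j$. By (\ref{rec}), the left-hand side gives zero, so $\sigma=0$. Hence $(y_0,y_1)$ is tangent to $C_w$, and by Lemma \ref{null} the kernel is the tangent space of $C_w$. The index is then constant along $C_w$.
\end{proof}

For $k=p$, Lemma \ref{sphere} shows that $U/\Z_p$ has the homotopy type of a connected complex of dimension $2(n-1)(m-1)+2n-1=(n-1)(p-1)+1$. So its category does not exceed the first estimate of Theorem \ref{main}, as we claimed in the introduction.

We turn to the example. We use the following standard consequence of the implicit function theorem; see, e.g., \cite{We}. {\sl Let $G_\eps=G_0+\eps G_1+O(\eps^2)$ be a smooth family of functions on a compact manifold. Assume that the critical set of $G_0$ is a non-degenerate critical manifold in the interior, and that the restriction of $G_1$ to it is a Morse function. Then, for small $\eps\neq0$, the critical points of $G_\eps$ are non-degenerate, and they converge bijectively to those of this restriction as $\eps\to0$.}

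\begin{lemma}\label{example}
Let $p$ be an odd prime, and let $f$ be a Morse function on $S^{2n-1}$, invariant under multiplication by $\zeta$, with $N$ critical $\Z_p$-orbits. For small $\eps\neq0$, the hypersurface with support function $1+\eps f$ has exactly $mN$ trajectories of period $p$, and all of them are non-degenerate.
\end{lemma}

\begin{proof}
The point of this hypersurface with normal $\nu$ is
$$x(\nu)=\nu+\eps\bigl(f(\nu)\nu+\nabla f(\nu)\bigr).$$
The constants in (\ref{conv}) can be chosen independent of small $\eps$. By Lemma \ref{inward}, one and the same manifold $U$ then contains all the trajectories.

On $U$, function (\ref{area}) has the form $F_0+\eps F_1+O(\eps^2)$, where $F_0$ corresponds to the unit sphere. At a point $\nu_j=\lambda^ja$ of $C_w$, equation (\ref{rec}) gives $-Je_j=2w\nu_j$. Hence
$$F_1=\sum_j2w\nu_j\cdot\bigl(f(\nu_j)\nu_j+\nabla f(\nu_j)\bigr)=2pw\,f(a).$$
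There are $m$ critical manifolds $C_w$, and the shift acts on each of them by $a\mapsto\lambda a$. So each one gives exactly $N$ orbits of non-degenerate critical points.
\end{proof}

A function with $N=2n$ is obtained as in \cite{Ta}. Put
$$f(z)=\sum_{l=1}^nl\,|z_l|^2+\beta\sum_{l=1}^n\operatorname{Re}z_l^p .$$
On the unit sphere, the critical set of the first sum consists of the $n$ coordinate circles, and these are non-degenerate. On each circle the second sum restricts to $\cos p\varphi$, which has two $\Z_p$-orbits of non-degenerate critical points. For small $\beta\neq0$, therefore, $f$ is a Morse function with $2n$ critical orbits. Lemma \ref{example} gives a hypersurface with $2nm=n(p-1)$ trajectories. This completes the proof of Theorem \ref{main}.

For composite $k$ the cyclic action is not free, and we use ordinary homology instead.

\begin{lemma}\label{homology}
For every $k\geq3$, the group $H_q(U;\Z_2)$ is non-zero for the $2m$ degrees
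$$q=2(n-1)j\quad\text{and}\quad q=2(n-1)j+2n-1,\qquad j=0,\dots,m-1 .$$
\end{lemma}

\begin{proof}
The homotopy type of $U$ does not depend on $M$, so we may use the unit sphere. There are $m$ roots of unity of order dividing $k$ with positive imaginary part. Number them $\mu_0,\dots,\mu_{m-1}$ so that the imaginary parts do not increase.

Filter $U$ by the sublevel sets of $-F$. By Lemma \ref{sphere}, each $C_w$ has the homology of $S^{2n-1}$ or of $S^{2n-1}\times S^{2n-2}$. Hence the first term of the spectral sequence has a basis $\alpha_j,\beta_j$, $j=0,\dots,m-1$, with
$$\deg\alpha_j=2(n-1)j,\qquad \deg\beta_j=2(n-1)j+2n-1 ,$$
where $\alpha_j$ and $\beta_j$ belong to the level $w=\im\mu_j$.

A differential lowers the degree by one and goes to an earlier level, hence to a smaller index. For reasons of degree, $\beta_j$ could only be mapped to $\alpha_{j+1}$, and this is excluded. The class $\alpha_j$ could be mapped to $\beta_i$ only if $2(n-1)(j-i)=2n$, which forces $n=2$. This proves the lemma for $n\geq3$.

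Let $n=2$. The group $SU(2)$ preserves $U$ and $F$, and it acts simply transitively on the first factor $S^3$. So $U=S^3\times Y$, and $F$ is pulled back from $Y$. The critical manifolds in $Y$ are points and 2-spheres, all of even index. Thus $-F$ is perfect on $Y$, and hence on $U$.
\end{proof}

We now prove Theorem \ref{all} by an argument that goes back to D. Gromoll and W. Meyer \cite{G-M}. We may assume that $N_k(M)$ is finite. By the Morse inequalities for isolated critical points, each degree listed in Lemma \ref{homology} occurs in the local homology of $-F$ at some critical point. Points of the same $\Z_k$-orbit have the same local homology.

Recall that {\sl the local homology of an isolated critical point of index $\iota$ and nullity $\kappa$ is concentrated either in the degree $\iota$, or in the degree $\iota+\kappa$, or in the degrees strictly between them} \cite[Chapter 8]{M-W}. By Lemma \ref{null}, the local homology of one critical point is therefore contained in $4n-3$ consecutive degrees.

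All the degrees in Lemma \ref{homology} are congruent to 0 or 1 modulo $2n-2$. Any $4n-3=2(2n-2)+1$ consecutive integers contain at most five such numbers. Hence $5N_k(M)\geq2m$, which proves Theorem \ref{all}.

It remains to prove Corollary \ref{growth}. A trajectory of prime period $p$ has least period $p$. So the first inequality follows from Theorem \ref{main} and the prime number theorem, in the form $\sum_{p\leq K}p\sim K^2/(2\ln K)$.

For the second, let $\pi_d$ be the number of trajectories of least period $d$. Then $N_k(M)=\sum_{d|k}\pi_d$. Summing the estimate of Theorem \ref{all} over $k\leq K$, we get
$$K\sum_{d\leq K}\frac{\pi_d}{d}\geq\frac{K^2}{10}-O(K).$$
If $\Pi(K)\leq\gamma K^2$ for all large $K$, then summation by parts gives $\sum_{d\leq K}\pi_d/d\leq2\gamma K+O(1)$. Therefore $\gamma\geq1/20$, as claimed.

\begin{thebibliography}{99}

\bibitem{A-C-T} {\bf P. Albers, A. Ch\'avez C\'aliz, S. Tabachnikov,} {\it Symplectic billiards as Minkowski billiards.} Preprint, arXiv:2607.05986.

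\bibitem{A-T} {\bf P. Albers, S. Tabachnikov,} {\it Introducing symplectic billiards.} Adv. Math., 333 (2018), 822--867.

\bibitem{B-B} {\bf L. Baracco, O. Bernardi,} {\it Totally integrable symplectic billiards are ellipses.} Adv. Math., 454 (2024).

\bibitem{B-B-G} {\bf L. Baracco, O. Bernardi, J. P. Gaiv\~ao,} {\it Generic properties of planar symplectic billiards.} Preprint, arXiv:2607.21223.

\bibitem{B-H-T-Z} {\bf P. Blagojevi\'c, M. Harrison, S. Tabachnikov, G. Ziegler,} {\it Counting periodic trajectories of Finsler billiards.} SIGMA, 16 (2020), 022.

\bibitem{Br} {\bf G. Bredon,} {\it Introduction to compact transformation groups.} Academic Press, 1972.

\bibitem{F-T} {\bf M. Farber, S. Tabachnikov,} {\it Topology of cyclic configuration spaces and periodic trajectories of multi-dimensional billiards.} Topology, 41 (2002), 553--589.

\bibitem{G-M} {\bf D. Gromoll, W. Meyer,} {\it Periodic geodesics on compact Riemannian manifolds.} J. Differential Geom., 3 (1969), 493--510.

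\bibitem{Ka} {\bf R. Karasev,} {\it Periodic billiard trajectories in smooth convex bodies.} Geom. Funct. Anal., 19 (2009), 423--428.

\bibitem{M-W} {\bf J. Mawhin, M. Willem,} {\it Critical point theory and Hamiltonian systems.} Springer, 1989.

\bibitem{Ta} {\bf S. Tabachnikov,} {\it On three-periodic trajectories of multi-dimensional dual billiards.} Algebr. Geom. Topol., 3 (2003), 993--1004.

\bibitem{We} {\bf A. Weinstein,} {\it Bifurcations and Hamilton's principle.} Math. Z., 159 (1978), 235--248.

\end{thebibliography}

\end{document}
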